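# Optimal bounds between Zariski denominators and the negativity of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Pokora and Schmitz proved that a smooth projective surface has bounded Zariski denominators if and only if it has bounded negativity, by bounding each quantity in terms of the other. We give optimal forms of both bounds. The extremal surfaces answer a question of theirs and a question of Bauer, Harbourne, Küronya and Nickel.

## 1. Introduction

A *surface* is a smooth projective surface over an algebraically closed field, and a *curve* is reduced and irreducible. For a surface $X$ we use the following invariants.

- $b(X)$ is the least $b\ge0$ such that $C^2\ge-b$ for all curves $C$.
- $d(X)\ge1$ is the supremum of the denominators of the coefficients of $N$, where $D=P+N$ runs over the Zariski decompositions of pseudoeffective integral divisors.
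- $\rho(X)$ and $\Delta(X)$ are the rank and discriminant of the lattice $N^1(X)$ of divisors modulo numerical equivalence.
- $e(X)$ is the exponent of the finite group $N^1(X)^*/N^1(X)$. It divides $\Delta(X)$.

### Previous results

Bauer, Pokora and Schmitz [BPS] proved that $b(X)$ is finite if and only if $d(X)$ is, and that
$$d(X)\le b(X)^{\rho(X)-1}\quad(\text{if }b(X)\geq 1),\qquad b(X)\le d(X)\cdot d(X)!\cdot|\Delta(X)|.$$
I know of no later improvement of the first bound. The same estimate is reused in [BHKN] and [KMPP].

The factorial in the second bound is inessential. The estimate $b\le|\Delta|d^2$ can be extracted from the arguments in [BPS], [H] and [BHKN], and I do not claim it as new. Harbourne, Pokora and Tutaj-Gasińska [HPT] found a surface with $d=1$ and $b=2$. Li [L1, L2] characterized the condition $d=1$.

Two questions were left open in these papers.

1. Is there a sequence of surfaces on which $d(X)$ is not bounded by a polynomial in $b(X)$? [BPS, §3]
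2. Can a negative curve be numerically equivalent to $kF$, with $F$ a primitive class and $k>2$? [BHKN, Introduction]

### New results

For an integer $b\ge2$ define $u_n=u_n(b)$ by
$$u_0=0,\qquad u_1=1,\qquad u_{n+1}=bu_n-u_{n-1},$$
and put $\lambda=(b+\sqrt{b^2-4})/2$. Then $u_n(2)=n$, and $u_n=(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$ for $b\ge3$. We have $u_\rho<b^{\rho-1}$ for all $\rho\ge3$. For fixed $b$, the ratio $u_\rho/b^{\rho-1}$ tends to zero exponentially in $\rho$.

**Theorem A.** *Let $b\ge2$.*

1. *Every surface with $b(X)\le b$ satisfies $d(X)\le u_{\rho(X)}(b)$.*
2. *There is an absolute constant $c_0$ such that a complex surface with*
$$b(X)=b,\qquad \rho(X)=\rho,\qquad d(X)=u_\rho(b)$$
*exists in each of the following cases:*
   - *(a) $\rho\ge2$ is arbitrary and $b\ge c_0(\rho\log\rho)^2$;*
   - *(b) $b\ge c_0$ is arbitrary and $\rho\equiv9\pmod{22}$ is a prime, sufficiently large in terms of $b$.*

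**Theorem B.**

1. *Every surface satisfies $b(X)\le e(X)\,d(X)^2$.*
2. *Let $d,e\ge1$ be integers such that $d$ is odd or $e$ is not a square. There is a complex surface with*
$$N^1(X)\cong\langle1\rangle\oplus\langle-e\rangle,\qquad d(X)=d,\qquad b(X)=ed^2.$$
*It contains a smooth negative curve whose class is $d$ times a primitive class.*

These theorems have the following consequences.

- Question 1 has a positive answer. By Theorem A(2b), $d(X)$ is not bounded by any function of $b(X)$.
- Question 2 has a positive answer for every $k$.
- If $-K_X$ is nef, then $b(X)\le2$ by adjunction, so $d(X)\le\rho(X)$. The bound in [BPS] was $2^{\rho(X)-1}$. For complex K3 surfaces the largest denominator is exactly $20$ (Remark 2.3).

I do not prove equality in Theorem A for every pair $(b,\rho)$, nor in Theorem B when $d$ is even and $e$ is a square. The Bounded Negativity Conjecture is not settled here.

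The inequalities are proved in §2. The main work is the construction of the extremal surfaces, on which all negative curves must be determined.

## 2. The inequalities

A *configuration* is a set of curves $C_1,\dots,C_k$ with connected union such that $S=(-C_i\cdot C_j)$ is positive definite. The off-diagonal entries of $S$ are nonpositive, so $S^{-1}$ has nonnegative entries. The Hodge index theorem gives $k\le\rho(X)-1$.

**Lemma 2.1.** *The invariant $d(X)$ is the supremum of the denominators of the entries of the vectors*
$$w=S^{-1}(D\cdot C_i)_i,$$
*over all configurations and all integral divisors $D$. If there is no configuration, then $d(X)=1$.*

*Proof.* In a Zariski decomposition $D=P+N$, the coefficients of $N$ on a connected component of its support form the vector $-w$.

Conversely, take any configuration and any $D$. Adding a large multiple of $(\det S)A$, with $A$ ample, makes $D$ ample and does not change $w$ modulo $\mathbb Z^k$. Now $w\ge0$, so $P=D+\sum w_iC_i$ is nef and orthogonal to all $C_i$. For a large integer $m$,
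$$D+m\sum C_i=P+\sum(m-w_i)C_i$$
is a Zariski decomposition. ∎

The next lemma says that chains are extremal. Compare the extremal property of paths among trees in [LP].

**Lemma 2.2.** *Let $S$ be the matrix of a configuration of $k$ curves with all $C_i^2\ge-b$, where $b\ge2$. Then $(S^{-1})_{ii}\ge u_k/u_{k+1}$ for all $i$, and $\det S\le u_{k+1}$.*

*Proof.* The recurrence gives $b-1\le u_{j+1}/u_j\le b$ for $j\ge1$. Hence
$$1/b\le u_j/u_{j+1}\le2/b.$$

We use induction on $k$, the case $k=1$ being clear. Delete $C_i$, and let $T$ run over the matrices of the remaining connected components. The Schur complement formula gives
$$\frac1{(S^{-1})_{ii}}=S_{ii}-\sum_T a_T^tT^{-1}a_T,$$
where each $a_T$ is a nonzero vector of nonnegative integers. By induction, a component of size $j$ contributes at least $u_j/u_{j+1}$ to the sum.

If there is one component, the sum is at least $u_{k-1}/u_k$. If there are several, it is at least $2/b\ge u_{k-1}/u_k$. In both cases
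$$\frac1{(S^{-1})_{ii}}\le b-\frac{u_{k-1}}{u_k}=\frac{u_{k+1}}{u_k}.$$

Finally choose $i$ so that only one component $T$ remains, for instance a leaf of a spanning tree of the dual graph. Then $\det S=\det T/(S^{-1})_{ii}\le u_{k+1}$. ∎

**Proof of Theorem A(1).** The denominators in Lemma 2.1 divide $\det S$, and $\det S\le u_{k+1}\le u_{\rho(X)}$. ∎

**Proof of Theorem B(1).** Let $C$ be a negative curve. Write $C\cdot N^1(X)=m\mathbb Z$ with $m>0$, and $-C^2=ms$. Lemma 2.1, applied to a divisor with $D\cdot C=m$, gives $s\le d(X)$.

Since $C/m\in N^1(X)^*$, the class $e(X)C/m$ lies in $N^1(X)$. Its product with $C$ is $-e(X)s$, so $m$ divides $e(X)s$. Thus $-C^2=ms\le e(X)s^2$. ∎

**Remark 2.3 (K3 surfaces).** A complex K3 surface has $d(X)\le\rho(X)\le20$. There is an elliptic K3 surface with a section and a fibre of type $I_{19}$ [MP]. Take the section and 18 consecutive fibre components, starting with the one that meets the section. They form a chain of 19 curves of self-intersection $-2$. When $D$ is a fibre, the last entry of $w$ is $1/20$. Hence $d(X)=20$.

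**Remark 2.4 (common denominators).** One may instead use the supremum $\hat d(X)\ge d(X)$ of the least common denominators of the divisors $N$. Theorem B is unchanged, since $\hat d=d$ when $\rho=2$. For fixed $b\ge2$ and $b(X)\le b$ we have
$$\hat d(X)\le\lambda^{\rho}\exp(o(\rho))\qquad\text{as }\rho=\rho(X)\to\infty.$$
Indeed, the common denominator of $N$ divides the product of the distinct values of $\det S$ on its connected components. If there are $t$ such values, then $t!\le b^\rho$, so $t=o(\rho)$. Since $u_{k+1}\le(k+1)\lambda^k$, the arithmetic–geometric mean inequality bounds the product by $\lambda^\rho(1+\rho/t)^t$. By Theorem A(2b), the base $\lambda$ is optimal for $\hat d$ too when $b\ge c_0$.

From now on the ground field is $\mathbb C$.

## 3. A Noether–Lefschetz lemma

We need a Noether–Lefschetz statement that allows base points and singularities at infinity. The proof uses the fibre square of the universal family, an idea I take from Voisin [V].

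We use three results of Deligne [D, 3.2.17, 4.1.1, 4.2.6]. Cohomology has rational coefficients.

- **(D1)** If $Y$ is smooth, then $W_kH^k(Y)$ is the image of $H^k$ of any smooth compactification. Consequently, restriction to a dense Zariski open subset is surjective on $W_kH^k$.
- **(D2)** In a smooth projective family over a smooth connected variety, every monodromy invariant class on a fibre comes from any smooth compactification of the total space.
- **(D3)** The monodromy representations of such a family are semisimple.

**Lemma 3.1.** *Let $T$ be $\mathbb C^3$ or $(\mathbb C^*)^3$. Let $L$ be a finite-dimensional space of regular functions on $T$ such that evaluation at any two distinct points maps $L$ onto $\mathbb C^2$. Suppose that for general $f\in L$ the variety $Y_f=\{f=0\}$ is smooth and irreducible, and that its smooth projective models have $p_g>0$.*

*Then, for very general $f$ and any smooth projective compactification $X$ of $Y_f$, the curves in $X\setminus Y_f$ span $N^1(X)_{\mathbb Q}$.*

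*Proof.* The Hodge structure $V_f=W_2H^2(Y_f)$ is the quotient of $H^2(X)$ by the span of the boundary curves. It is independent of $X$. We must show that it has no nonzero Hodge class.

Over a dense open set $B\subset L$, resolution of singularities gives a smooth projective family $\mathcal X\to B$ that compactifies the $Y_f$ by a relative normal crossing divisor. The $V_f$ form a polarizable variation of Hodge structure. Its monodromy representation is self-dual, and is semisimple by (D3).

Let $\gamma\in V_f\otimes V_f\subset H^4(Y_f\times Y_f)$ be monodromy invariant. By (D3) it lifts to an invariant class on $\mathcal X_f\times\mathcal X_f$. By (D2) this lift comes from a smooth compactification of $\mathcal X\times_B\mathcal X$. Restrict that class to
$$\Omega=\{(P,P',g)\in T\times T\times B:\ P\ne P',\ g(P)=g(P')=0\}.$$
The restriction lies in $W_4H^4(\Omega)$.

By hypothesis, $\Omega$ is open in a vector bundle over $(T\times T)\setminus\text{diagonal}$, and the latter is open in $\mathbb C^6$. So (D1) gives $W_4H^4(\Omega)=0$. Therefore $\gamma$ vanishes off the diagonal of $Y_f\times Y_f$. By the Gysin sequence it is a multiple of the class of the diagonal.

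Thus the equivariant endomorphisms of $V_f$ form a space of dimension at most one, and $V_f$ is irreducible. For very general $f$ the Hodge classes form a monodromy invariant subspace. This subspace is proper because $p_g>0$, so it is zero. ∎

## 4. Surfaces containing a chain of $(-b)$-curves

Fix $b\ge2$ and $n\ge2$, and put $U=u_n$. Let $S$ be the tridiagonal matrix of size $n-1$ with diagonal entries $b$ and adjacent entries $-1$. Its inverse $G$ is symmetric, with
$$G_{ij}=\frac{u_iu_{n-j}}U\qquad(i\le j).\tag{1}$$
For $v\in\mathbb Z_{\ge0}^{n-1}$ and $c\in\mathbb Z$, put
$$w=Gv,\qquad \beta=\sum_i v_iu_i,\qquad \varepsilon=v^tGv-c.$$

**Proposition 4.1.** *Suppose that*
$$\gcd(\beta,U)=1,\qquad c\le b,\qquad 0<\varepsilon<w_i^2/G_{ii}\quad\text{for all }i.\tag{2}$$
*Then there is a surface $X$ with $\rho(X)=n$, $b(X)=b$ and $d(X)=U$.*

The surface will contain a chain $C_1,\dots,C_{n-1}$ of $(-b)$-curves and a curve $C_0$ with $C_0^2=-c$ and $C_0\cdot C_i=v_i$. The last condition in (2) will exclude all other negative curves.

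*Proof.* **Step 1: the weights.** Put $\sigma=u_{n-1}$. We have $u_{n-i}\equiv\sigma u_i\pmod U$, since both sides satisfy the same recurrence in $i$ and agree modulo $U$ for $i=0,1$. In particular $\sigma^2\equiv1$.

Put $\alpha=\sum v_iu_{n-i}$ and $\nu=U\varepsilon$, which is a positive integer. By (1),
$$\alpha\equiv\sigma\beta,\qquad \nu\equiv\sigma\beta^2\equiv\alpha\beta\pmod U.$$
By Dirichlet's theorem, choose distinct primes $p,q>\alpha+\beta+U$ with $p\alpha\equiv q\beta\equiv1\pmod U$. Set $h=\nu pq$. Then
$$q\equiv\sigma p,\qquad h\equiv1\pmod U,\qquad h>1+p+q+U.$$

**Step 2: the surface.** Consider $\mathbb P(1,p,q,U)$ with coordinates $t,x,y,z$. Its weights are pairwise coprime, so it is singular only at its last three coordinate points. Put
$$g(x,y)=\prod_{i=1}^{n-1}\bigl(x^{u_{n-i}}+y^{u_i}\bigr)^{v_i}.$$
Every monomial of $g$ has weighted degree congruent to $q\beta\equiv h$ modulo $U$. This degree is at most $p\alpha+q\beta<pq\le h$. Multiplying the monomials by suitable positive powers of $z$ therefore gives a form $\hat g(x,y,z)$ of degree $h$.

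Let $Z$ be a very general member of the linear system
$$tF+a_0\hat g+a_1x^{\nu q}+a_2y^{\nu p}=0,\tag{3}$$
where $a_i\in\mathbb C$ and $F$ is an arbitrary form of degree $h-1$. The only base point is $o=[0:0:0:1]$. So $Z$ avoids the other singular points of the ambient space, and it is smooth away from $o$ by Bertini's theorem.

The chart $z\ne0$ is $\mathbb C^3/\mu_U$, with weights $(1,p,q)$. The form $F$ contains the monomial $z^{(h-1)/U}$, so it is a unit at the origin of $\mathbb C^3$. Hence $x,y$ are equivariant local coordinates on the preimage of $Z$. It follows that $(Z,o)$ is the cyclic quotient singularity $\frac1U(p,q)=\frac1U(1,\sigma)$. In particular $Z$ is normal. Being ample it is connected, hence irreducible.

Let $\pi:X\to Z$ be the minimal resolution. The Hirzebruch–Jung continued fraction of $U/\sigma$ is $[b,\dots,b]$. So the exceptional curves form a chain $C_1,\dots,C_{n-1}$ with intersection matrix $-S$. The order along $C_j$ is the monomial valuation with
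$$\operatorname{ord}_j(x)=u_j/U,\qquad \operatorname{ord}_j(y)=u_{n-j}/U;$$
see [CLS, §10.2].

**Step 3: the curve $C_0$.** The divisor $\bar C=Z\cap\{t=0\}$ is a general member of the net $\langle\hat g,x^{\nu q},y^{\nu p}\rangle$ on $\mathbb P(p,q,U)$. This net has no fixed component. Its image is two-dimensional, since $\hat g$ involves $z$. By Bertini's theorem $\bar C$ is reduced and irreducible. On $Z$ we have
$$\bar C^2=\frac h{pqU}=\varepsilon.$$
Let $C_0$ be its strict transform.

By (1), $\operatorname{ord}_j(x^{u_{n-i}}+y^{u_i})=G_{ij}$, so $\operatorname{ord}_j(g)=w_j$. The monomials $x^{\nu q}$ and $y^{\nu p}$ have larger order, because $x^\alpha$ and $y^\beta$ occur in $g$, and $\nu q>\alpha$, $\nu p>\beta$. Equation (3) now gives $\operatorname{ord}_j(t)=w_j$. Thus
$$P:=\pi^*\bar C=C_0+\sum_jw_jC_j.$$
From $P\cdot C_i=0$ for $i\ge1$ and $P\cdot C_0=P^2=\varepsilon$ we get
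$$C_0\cdot C_i=v_i,\qquad C_0^2=\varepsilon-v^tGv=-c.$$

**Step 4: the Picard number.** By adjunction $K_Z=\mathcal O_Z(h-1-p-q-U)$, and a power of $t$ gives a nonzero section. Quotient singularities are rational, so $p_g(X)>0$.

The complement of $C_0\cup\dots\cup C_{n-1}$ in $X$ is the hypersurface (3) in the chart $\mathbb C^3=\{t=1\}$. On this chart the linear system contains $1,x,y,z$. By Lemma 3.1, the curves $C_0,\dots,C_{n-1}$ span $N^1(X)_{\mathbb Q}$. They are linearly independent, since they have the dual basis
$$H_0=\frac P\varepsilon,\qquad H_i=\frac{w_i}\varepsilon P-\sum_{j\ge1}G_{ij}C_j\quad(i\ge1).$$
Hence $\rho(X)=n$.

**Step 5: the invariants.** For $i\ge1$, condition (2) gives
$$H_i^2=w_i^2/\varepsilon-G_{ii}>0,\qquad H_i\cdot P=w_i>0.$$
So $H_0,\dots,H_{n-1}$ all lie in the component of $\{D^2>0\}$ containing $P$. This component is a convex cone by the Hodge index theorem.

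A curve $\Gamma$ different from all the $C_i$ has class $\sum(\Gamma\cdot C_i)H_i$, with nonnegative coefficients. Therefore $\Gamma^2>0$. As $c\le b$, we conclude that $b(X)=b$.

Apply Lemma 2.1 to the chain and $D=C_0$. The entry $w_{n-1}=\beta/U$ has denominator $U$. Together with Theorem A(1), this gives $d(X)=U$. ∎

## 5. Proof of Theorem A(2)

Put $n=\rho$. It remains to find $v$ and $c$ satisfying (2).

### Case (a)

Iwaniec [I] proved that there is an absolute constant $c_1$ such that, for $U\ge2$, every interval of length $c_1(\log U)^2$ contains an integer prime to $U$. Here $U\le b^n$. If $b\ge c_0(n\log n)^2$ and $c_0$ is large, then $c_1(\log U)^2\le b/4$.

Set $v_2=\dots=v_{n-1}=\lfloor\sqrt b\rfloor+1$. The coefficient of $v_1$ in $\beta$ is $1$, so we can choose an integer $v_1\in[b/4,b/2]$ with $\gcd(\beta,U)=1$.

The eigenvalues of $S$ are at least $b-2$. For $c_0$ large this gives
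$$v^tGv\le\frac{b^2/4+4bn}{b-2}\le b.$$
Take $c=\lceil v^tGv\rceil-1$. Then $c\le b$ and $0<\varepsilon\le1$. Finally $w_i\ge v_iG_{ii}$ and $G_{ii}\ge1/b$, so
$$w_i^2/G_{ii}\ge v_i^2/b>1\ge\varepsilon.$$
This proves (2). ∎

### Case (b)

Fix a large $b$, and put $\mu=\lambda^{-1}$ and $\delta=\lambda-\mu=\sqrt{b^2-4}$. We take $c=b$. The vector $v$ will be sparse, so $\varepsilon$ must be exponentially small in $n$. We arrange this through the identity
$$2\mu+\frac{b^2-4}\delta=b.\tag{4}$$

**Step 1: a sum of squares.** For large $b$ there are integers $a_2,\dots,a_{10}$ with
$$\sum_{j=2}^{10}a_j^2=b^2-5,\qquad b/4<a_j<b/2.$$
To see this, choose $a_2\in\{\lfloor b/3\rfloor,\lfloor b/3\rfloor+1\}$ so that $b^2-5-a_2^2$ is even, say equal to $2R$. Put $a=\lfloor\sqrt R/2\rfloor=b/3+O(1)$. By Lagrange's theorem,
$$R-4a^2=s_1^2+\dots+s_4^2,\qquad s_k=O(\sqrt b).$$
Let $a_3,\dots,a_{10}$ be the eight numbers $a\pm s_k$. Their squares sum to $2R$, as required.

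**Step 2: the vector.** Write $n=22m+9=11\ell-2$, where $\ell=2m+1$. Put
$$a_1=1,\qquad t_1=\ell-1,\qquad t_j=j\ell-2\quad(2\le j\le10).$$
Define $v_1=v_{n-1}=1$ and $v_{t_j}=a_j$ for $1\le j\le10$. All other entries of $v$ are zero.

**Step 3: the inequalities.** In this step $b$ is fixed and $m\to\infty$. Put $\theta=\mu^{2m}$. Formula (1) reads
$$G_{ij}=\frac{\mu^{j-i}}\delta\cdot\frac{(1-\mu^{2i})(1-\mu^{2(n-j)})}{1-\mu^{2n}}\qquad(i\le j).\tag{5}$$
Note that $(1-\mu^2)/\delta=\mu$ and $G_{ii}\le1/\delta$.

By (4) and (5), the diagonal terms of $v^tGv$ sum to $b+O(\theta^2)$. There are eleven pairs $i<j$ of consecutive elements of the support of $v$. For these pairs, $v_iv_jG_{ij}/\theta$ tends respectively to
$$1,\qquad \frac{a_2}\delta,\qquad \frac{a_ka_{k+1}\mu}\delta\ \ (2\le k\le9),\qquad a_{10}\mu.$$
All these limits lie in $(0,1]$. The remaining pairs contribute $O(\theta^2)$. Hence, for large $m$,
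$$0<\varepsilon<23\theta.$$

Every index $i$ satisfies one of the following, with error terms uniform in $i$.

- If $i\le m$ or $i\ge n-m$, the entry $v_1$ or $v_{n-1}$ gives $w_i\ge(1-o(1))\mu^m$.
- If $|i-t_1|\le m-1$, then $w_i\ge(1-o(1))\mu^m\lambda/\delta$.
- If $|i-t_j|\le m$ for some $j\ge2$, then $w_i\ge(1-o(1))\mu^ma_j/\delta$.

Since $a_j>\delta/4$, we get $w_i>\mu^m/4$ for all $i$ when $m$ is large. If $\delta>368$, it follows that
$$w_i^2/G_{ii}>\delta\theta/16>23\theta>\varepsilon.$$

**Step 4: coprimality.** Write $[z]=z-z^{-1}$, and define
$$\Phi(T)=[\lambda]+[T^{11}\lambda^{-3}]+[T\lambda^{-1}]+\sum_{j=2}^{10}a_j[T^j\lambda^{-2}],\qquad \Psi(T)=T^{22}-\lambda^4.$$
These elements of $\mathbb Z[\lambda][T^{\pm1}]$ do not depend on $m$, and
$$\Phi(\lambda^\ell)=\delta\beta,\qquad \Psi(\lambda^\ell)=\lambda^{n+4}\delta U.\tag{6}$$

At a complex root of $\Psi$ we have $|T|=\lambda^{2/11}$. There the term $-a_2T^{-2}\lambda^2$ of $\Phi$ has absolute value of order $b^{29/11}$, while every other term is $O(b^{27/11})$. The implied constants are absolute. So for large $b$, $\Phi$ and $\Psi$ have no common root.

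They therefore generate the unit ideal over $\mathbb Q(\lambda)$. Clearing denominators, their ideal in $\mathbb Z[\lambda][T^{\pm1}]$ contains a positive integer $R_0$ independent of $m$. By (6), $\gcd(\beta,U)$ divides $R_0$.

The Lucas sequence $(u_n)$ satisfies $\gcd(u_i,u_j)=u_{\gcd(i,j)}$. So its terms of prime index are pairwise coprime, and all but finitely many of them are prime to $R_0$. Hence $\gcd(\beta,U)=1$ for all large primes $n\equiv9\pmod{22}$. This proves (2) and completes the proof of Theorem A. ∎

## 6. Proof of Theorem B(2)

We construct $X$ in a toric threefold. The toric facts used can be found in [CLS]. Throughout, $\{i,j,l\}=\{1,2,3\}$, and $\mathbf e_1,\mathbf e_2,\mathbf e_3$ is the standard basis of $\mathbb Z^3$.

**Step 1: numerical data.** Define $k,x_1,y_1$ as follows.

- *Case I: $e$ is not a square.* Choose positive integers $\xi,\eta$ solving Pell's equation $\eta^2-e\xi^2=1$. Put $k=1$ and $(x_1,y_1)=(de\xi,d\eta)$.
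- *Case II: $e$ is a square and $d$ is odd.* Put $k=d$ and $(x_1,y_1)=(\sqrt e,1)$.

Put $y_2=y_3=1$. In both cases $k$ is odd, the $y_i$ are pairwise coprime and congruent to $1$ modulo $k$, and
$$x_1\le\sqrt e\,y_1.\tag{7}$$

Choose large $x_2,x_3$ such that $x_1,x_2,x_3$ are pairwise coprime and pairwise incongruent modulo every prime dividing $k$. Such primes are at least $3$, so the Chinese remainder theorem allows this. Write $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$.

**Step 2: the threefold.** Consider the lattice and polytope
$$M=\{m\in\mathbb Z^3:\ y\cdot m\equiv0\bmod k\},$$
$$\Pi=\{m\in\mathbb R_{\ge0}^3:\ y\cdot m\ge ke\,y_1y_2y_3,\ \ x\cdot m\le k\,x_1x_2x_3\}.$$
For large $x_2,x_3$, the polytope $\Pi$ is a tetrahedron with the corner at the origin cut off. Its six vertices $key_iy_j\mathbf e_l$ and $kx_ix_j\mathbf e_l$ lie in $M$. Its inner facet normals are the linear forms
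$$m_1,\quad m_2,\quad m_3,\quad \varphi_0=y\cdot m/k,\quad \varphi_\infty=-x\cdot m.$$
Only the last two facets are not adjacent.

For each pair of adjacent facets, the two forms map $M$ onto $\mathbb Z^2$:

- For $(m_i,m_j)$, this holds because $y_l\equiv1\pmod k$.
- For $(m_l,\varphi_0)$, it holds because $\gcd(y_i,y_j)=1$.
- The pair $(m_l,\varphi_\infty)$ is surjective on $\mathbb Z^3$ because $\gcd(x_i,x_j)=1$. Its kernel contains $x_j\mathbf e_i-x_i\mathbf e_j$, whose product with $y$ is a unit modulo $k$. So it is also surjective on $M$.

Thus the projective toric threefold $W$ of $(M,\Pi)$ is smooth away from its six torus fixed points. Let $D_1,D_2,D_3,D_0,D_\infty$ be its invariant divisors. The presentation $\operatorname{Cl}(W)=\mathbb Z^5/M$ gives $\operatorname{Cl}(W)=\mathbb ZH\oplus\mathbb ZF$, with
$$D_0=kF,\qquad D_\infty=H,\qquad D_i=x_iH-y_iF.$$

**Step 3: the surface.** Let $X$ be a very general member of the ample, base point free linear system defined by $\Pi$. It avoids the fixed points. By Bertini's theorem, $X$ is a smooth irreducible surface and each $C_a=X\cap D_a$ is a smooth irreducible curve.

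For adjacent facets, $C_a\cdot C_{a'}$ is the lattice length of their common edge. The edge for $(\infty,l)$ is $x_l$ times the primitive vector $k(x_j\mathbf e_i-x_i\mathbf e_j)$ of $M$. The edge for $(0,l)$ is $key_l$ times the primitive vector $y_j\mathbf e_i-y_i\mathbf e_j$. Hence
$$C_0\cdot C_\infty=0,\qquad C_\infty\cdot C_l=x_l,\qquad C_0\cdot C_l=key_l.$$
On $X$ this gives
$$H\cdot F=0,\qquad H^2=1,\qquad F^2=-e.$$

**Step 4: the Néron–Severi lattice.** As $x_2,x_3$ grow, $\Pi$ contains arbitrarily large cubes. So we may assume that it has an interior lattice point, which gives $p_g(X)>0$ by adjunction. We may also assume that it contains an affine basis of $M$. The corresponding monomials separate points of the torus, so Lemma 3.1 applies. It shows that $H$ and $F$ span $N^1(X)_{\mathbb Q}$.

Let $W^\circ$ be $W$ minus its fixed points. It is the quotient of an open subset of $\mathbb C^5$ by a free action of $\operatorname{Hom}(\operatorname{Cl}(W),\mathbb C^*)$. That open set has complement of codimension at least two, so it is 2-connected. Hence $H_2(W^\circ,\mathbb Z)=\operatorname{Hom}(\operatorname{Cl}(W),\mathbb Z)$, through degrees of line bundles.

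We use the Lefschetz theorem of Goresky and MacPherson [GM, Part II, §1.2] in the following form. If a smooth connected threefold has a morphism to projective space with finite fibres, then the pair formed by the threefold and the preimage of a general hyperplane is 2-connected.

It follows that $H_2(X,\mathbb Z)\to H_2(W^\circ,\mathbb Z)$ is onto. So $X$ carries integral 2-cycles on which $(H,F)$ takes the values $(1,0)$ and $(0,1)$. Therefore
$$N^1(X)=\mathbb ZH\oplus\mathbb ZF\cong\langle1\rangle\oplus\langle-e\rangle.$$

**Step 5: the negative curves.** Let $\Gamma\equiv aH-a'F$ be a curve other than $C_0$ and $C_1$. From $\Gamma\cdot C_0\ge0$ we get $a'\ge0$. From $\Gamma\cdot C_1\ge0$ and (7) we get $a\ge\sqrt e\,a'$. Hence $\Gamma^2\ge0$.

In Case I the negative curves are therefore $C_0\equiv F$ and $C_1\equiv dF'$, where $F'=e\xi H-\eta F$. In Case II we have $C_1^2=0$, and the only negative curve is $C_0\equiv dF$.

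Each of $F$ and $F'$ is primitive, has square $-e$, and pairs with $N^1(X)$ onto $e\mathbb Z$. For $F'$ this follows from Pell's equation. Thus $b(X)=ed^2$.

Since $\rho(X)=2$, every configuration is a single curve $C$. The values of $D\cdot C/C^2$ form $\frac1d\mathbb Z$ when $C$ has class $dF$ or $dF'$, and form $\mathbb Z$ when $C$ has class $F$. Lemma 2.1 gives $d(X)=d$. ∎

**Remark 6.1.** In Case I, fix $e,\xi,\eta$ and let $d$ vary. The resulting surfaces have the same Néron–Severi lattice and the same negative rays. They therefore have the same nef cone and the same volume function. Yet $b(X)=ed^2$ is unbounded. So no function of these data bounds $b(X)$. This explains why the estimates in [BHKN] through volume denominators control only the primitive classes on negative rays.
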